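\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\pushpull}[1]{\mbox{$#1$-\texttt{PUSH\&PULL}}}

\title{Tight Bounds for Multi-Call Rumor Spreading\\ on Small-Set Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case round complexity of \pushpull{k}, in which every node calls $k$ random neighbors per round, on small-set vertex expanders. In these $n$-node graphs, every set $S$ of at most $\alpha n$ nodes has at least $\phi|S|$ outside neighbors. For $\phi>1$ and $k>\log^3 n$, Cruciani, Forster, and de Vos proved an upper bound of $O(\log_\phi n\cdot\log_k n)$ plus a term that diverges at the connectivity threshold $\alpha=\frac1{2+2\phi}$. They gave a lower bound of $\Omega(\log_\phi n+\log_k n)$ and asked to close the gap.

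We close it for all $k\ge1$, all $\phi\ge1$, and all $\alpha$ above the threshold. With $\ell_k(x)=1+\log_{k+1}x$ and $g=2+n-(1+\phi)\alpha n$, the answer is
\[
  \Theta\big(\ell_k(n)+\log_{1+\phi}g\cdot\ell_k(g)\big)
\]
rounds, with high probability. Thus neither the divergent term nor the restriction on $k$ is needed, while the product of two logarithms is. For maximum degree $\Delta$ and every $\phi>0$ we also prove the bound $O(\log_{1+\phi}n\cdot\ell_k(\Delta))$, with a matching lower bound in a wide range. This extends Giakkoupis's theorem on vertex expansion from one call to any number of calls.
\end{abstract}

\section{Introduction}
Rumor spreading is a basic model of information dissemination in networks~\cite{Demers}. One node of a graph starts with a rumor. In each round of the \texttt{PUSH\&PULL} protocol, all nodes call a random neighbor, and the rumor crosses every call that has an informed endpoint. The protocol needs $\Theta(\log n)$ rounds on the complete graph~\cite{FG,KSSV}. On \emph{expanders}, it finishes with high probability\footnote{In upper bounds, \emph{with high probability} (w.h.p.) means with probability at least $1-n^{-c}$ for any fixed $c>0$. The hidden constants depend only on $c$. Throughout, $n\ge2$.} within $O(\varphi^{-1}\log n)$ rounds for conductance $\varphi$~\cite{CGLP}, and within $O(\phi^{-1}\log n\log\Delta)$ rounds for vertex expansion $\phi\le1$ and maximum degree $\Delta$. The latter bound is due to Giakkoupis~\cite{G14}, after earlier work in~\cite{SS11,GS12}, and it matches a lower bound of Giakkoupis and Sauerwald~\cite{GS12}.

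To obtain sub-logarithmic spreading times, Cruciani, Forster, and de Vos~\cite{CFV} studied the \emph{multi-call} protocol \pushpull{k}. Here each node calls $k$ neighbors per round, chosen independently and uniformly. They analyzed it on \emph{small-set vertex expanders}, whose expansion may exceed $1$ and whose diameter may be $o(\log n)$. Their upper bound is essentially the product of the diameter bound $\log_\phi n$ and the spreading time $\log_k n$ of the complete graph. Their lower bound is the sum of the two. They left the following problem open.

\begin{center}
\fbox{\parbox{0.86\textwidth}{\centering\textbf{Question:} \emph{How many rounds does \pushpull{k} need on the worst small-set vertex expander?}}}
\end{center}

\subsection{Our Contribution}
We answer this question up to a constant factor that is independent of all parameters. Our upper bound (Theorem~\ref{thm:upper}) improves the main theorem of~\cite{CFV} in three ways. It holds for every number of calls. It does not deteriorate near the connectivity threshold. Finally, it drops to the spreading time of the complete graph as $\alpha$ approaches its largest possible value. Our lower bound (Theorem~\ref{thm:lower}) uses explicit graphs and matches it throughout.

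The authors of~\cite{CFV} also raise the problem of extending the analysis of~\cite{G14} to several calls, and they leave aside how much of the factor $\log\Delta$ can be saved when $\phi<1$. Our proof is such an extension. It shows that the factor becomes $1+\log_{k+1}\Delta$ (Theorem~\ref{thm:degree}).

\subsection{Formal Statement of Our Results}
\paragraph*{Small-set vertex expanders}
Let $G=(V,E)$ be a simple graph with $n$ nodes and maximum degree at most $\Delta$. A node $u$ has neighborhood $N(u)$ and degree $d_u$. The boundary $\partial S$ of $S\subseteq V$ consists of the nodes outside $S$ that have a neighbor in $S$, and $N[S]:=S\cup\partial S$.

\begin{definition}
Let $\phi>0$ and $0<\alpha\le\frac12$. The graph $G$ is a \emph{$(\phi,\alpha)$-expander} if $|\partial S|\ge\phi|S|$ whenever $|S|\le\alpha n$. We call $(n,\phi,\alpha)$ \emph{admissible} if $\alpha n$ is an integer and
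\[
  \frac1{2+2\phi}<\alpha\le\frac1{1+\phi}.
\]
\end{definition}

This is the whole range of interest: for larger $\alpha$ there are no expanders, and for smaller $\alpha$ they can be disconnected~\cite{CFV}. Integrality is a normalization, since rounding $\alpha n$ down does not change the class of graphs.\footnote{The rounding must be done before comparing $\alpha$ with the threshold, as is implicit in~\cite{CFV}. For instance, two disjoint copies of $K_{n/2}$ form an $(\frac n2-1,\frac3{2n})$-expander.} We write
\[
  \ell_k(x):=1+\log_{k+1}x,\qquad \sigma:=n-(1+\phi)\alpha n,\qquad g:=\sigma+2 .
\]
The \emph{slack} $\sigma\in[0,n/2)$ bounds the number of nodes that a set of size $\alpha n$ can fail to dominate.

\paragraph*{Rumor spreading}
For $\phi>1$ and $k>\log^3n$, the main theorem of~\cite{CFV} bounds the number of rounds by
\begin{equation}\label{eq:old}
  O\Big(\Big(\log_\phi n+\phi^{-1}\big(\alpha-\tfrac1{2+2\phi}\big)^{-1}\Big)\log_kn\Big).
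\end{equation}
To our knowledge this is the best previous bound. We prove the following.

\begin{theorem}\label{thm:upper}
Let $(n,\phi,\alpha)$ be admissible with $\phi\ge1$, and let $k\ge1$. On every $n$-node $(\phi,\alpha)$-expander and from every source, \pushpull{k} w.h.p.\ informs all nodes within
\[
  O\big(\ell_k(n)+\log_{1+\phi}g\cdot\ell_k(\min\{g,\Delta\})\big)
\]
rounds.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $(n,\phi,\alpha)$ be admissible with $\phi\ge1$, and let $k\ge1$. There are an $n$-node $(\phi,\alpha)$-expander and a source for which, with probability at least $1-n^{-1/2}$, \pushpull{k} needs
\[
  \Omega\big(\ell_k(n)+\log_{1+\phi}g\cdot\ell_k(g)\big)
\]
rounds.
\end{theorem}

These two theorems have the following consequences.
\begin{itemize}
\item If $\phi\ge2$, $2\le k\le n$, and $\sigma\ge n^{\Omega(1)}$, the round complexity is $\Theta(\log_\phi n\cdot\log_kn)$. For $\phi=k=2^{\sqrt{\log n}}$ this is $\Theta(\log n)$, whereas the previous lower bound was $\Omega(\sqrt{\log n})$.
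\item The connectivity threshold is sharp. When $(1+\phi)\alpha n=n/2+1$, the bound~\eqref{eq:old} is of order at least $n\log_kn$, while ours is $O(\log^2n)$ for every $k$. When $(1+\phi)\alpha n=n/2$, even a connected expander can need $\Omega(n/k)$ rounds in expectation: join two copies of $K_{n/2}$ by one edge.
\item If $g\le(1+\phi)^{O(1)}$, the round complexity is $\Theta(\ell_k(n))$, as on the complete graph.
\item A constant number of rounds suffices on all $(\phi,\alpha)$-expanders if and only if $k\ge n^{\Omega(1)}$ and $g\le(1+\phi)^{O(1)}$.
\end{itemize}

\paragraph*{Bounded degree and small expansion}
Our last result also covers $\phi<1$. For $k=1$ and $\alpha n=\lfloor n/2\rfloor$, its first part is the theorem of Giakkoupis~\cite{G14}.

\begin{theorem}\label{thm:degree}
Let $(n,\phi,\alpha)$ be admissible, with any $\phi>0$, and let $k\ge1$.
\begin{enumerate}[a)]
\item On every $n$-node $(\phi,\alpha)$-expander of maximum degree at most $\Delta$, \pushpull{k} w.h.p.\ informs all nodes within $O(\log_{1+\phi}n\cdot\ell_k(\Delta))$ rounds.
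\item For each $\eps\in(0,\frac12)$ there is a constant $C$ with the following property. If $\phi\ge n^{-1+\eps}$, $(1+\phi)\alpha\le1-\eps$, and $C(1+\phi)\le\Delta\le n$, then some such expander has a source from which $\Omega_\eps(\log_{1+\phi}n\cdot\ell_k(\Delta))$ rounds are needed with probability at least $1-n^{-1/2}$.
\end{enumerate}
\end{theorem}

\subsection{Technical Challenges}
As in~\cite{GS12,G14,CFV}, we show that either the informed set or its neighborhood grows. Three obstacles stand between this plan and a tight bound.

\paragraph*{Avoiding degree classes}
The analysis in~\cite{CFV} splits the boundary into $\log n$ degree classes, and pays for the resulting losses with the assumption $k>\log^3n$. We instead prune the boundary, using a two-sided version of the procedure that defines the \emph{participating nodes} in~\cite{G14}. From that paper we also take the idea of tracking the sum of inverse degrees in the reversed process. We prune at a threshold that is polynomially small in $k$, so that both outcomes give growth by a power of $k$. Boundary nodes of very high degree are reached by pushes, as in~\cite{GS12,CFV}. We amplify success probabilities with parallel batches of calls, as in~\cite{CFV}, but we allow phases to fail and bound only the total time lost.

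\paragraph*{Crossing a small separator}
Just above the threshold, an expander may consist of two large cliques that share one node. Large sets then have tiny boundaries, which causes the divergent term in~\eqref{eq:old}. We therefore stop the growth argument at $n/3$ informed nodes. Among any three sets of more than $n/3$ nodes, two intersect. Harris's inequality turns this into a partition of the graph into at most two parts, inside which the rumor travels w.h.p. Expansion then supplies many \emph{edges} between the parts.

\paragraph*{Dependent calls}
Harris's inequality requires edges to be used independently, which fails when each node makes exactly $k$ calls. We show that a protocol with independent calls can be simulated with constant slowdown. The coupling is close to the first-passage coupling of Angel, Mehrabian, and Peres~\cite{AMP}, which loses $O(\log n)$ rounds per edge. We avoid that loss by conditioning on the shortest path and applying Harris's inequality off the path, a device known from first-passage percolation (see, e.g.,~\cite{DEP}).

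\section{Warm-Up: Rumor Spreading with Independent Calls}\label{sec:poisson}
In the \emph{Poisson protocol of rate $\lambda$}, each node $u$ calls each neighbor with probability $1-e^{-\lambda/d_u}$ in each round, and all these events are independent. An edge is \emph{open} in a round if one endpoint calls the other. A node becomes informed if an open edge joins it to a node that was informed before the round. In any protocol, $I_t$ denotes the informed set after round $t$.

We use two properties. First, the calls at rate $q\kappa$ are the union of $q$ independent \emph{batches} of calls at rate $\kappa$. Second, reversing the order of the rounds gives the usual \emph{symmetry}~\cite{CLP}: a rumor known to $S$ reaches some node of $S'$ within $t$ rounds with the same probability as a rumor known to $S'$ reaches some node of $S$.

\begin{lemma}\label{lem:simulation}
Let $k,\lambda\ge1$ be integers, let $\delta\in(0,1)$, and let $s,z$ be nodes of a connected graph. Suppose that the Poisson protocol of rate $\lambda$ carries the rumor from $s$ to $z$ within $t$ rounds with probability at least $1-\delta$. Then \pushpull{k} does so within
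\[
  \lceil\lambda/k\rceil\big(3t+\lambda^{-1}\ln(1/\delta)\big)
\]
rounds with probability at least $1-2\delta$.
\end{lemma}
\begin{proof}
Any $\lceil\lambda/k\rceil$ consecutive rounds of \pushpull{k} can simulate one round of \pushpull{\lambda}. So we may assume $k=\lambda$.

For each ordered pair $(u,v)$ of adjacent nodes, create two arcs from $u$ to $v$: a \emph{push arc} of rate $\lambda/d_u$ and a \emph{pull arc} of rate $\lambda/d_v$. Give each arc $e$ an independent Poisson process on $(0,\infty)$ of its rate, with first point $X_e$. We define two spreading processes from these data.

In the first process, an arc leaving $u$ transmits in the $j$-th round after $u$ is informed if it has a point in $(j-1,j]$. The informed set evolves as in the Poisson protocol. The time at which $z$ is informed is the distance from $s$ to $z$ for the arc lengths $\lceil X_e\rceil$.

In the second process, pull arcs behave as before. The points on the push arcs leaving $u$, read in increasing order, give a sequence of independent uniform neighbors of $u$. Once informed, $u$ pushes to the next $\lambda$ entries of this sequence in each round. A push arc $e$ now has length $\lceil Z_e/\lambda\rceil$, where $Z_e$ counts the points in $(0,X_e]$ on all push arcs with the same tail as $e$.

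The pushes of the second process are those of \pushpull{\lambda}. An uninformed node with a fraction $f$ of informed neighbors pulls successfully with probability $1-e^{-\lambda f}\le1-(1-f)^\lambda$, independently of the pushes and of the other nodes. Hence we can couple, round by round, so that \pushpull{\lambda} informs a superset of the nodes informed by the second process.

It remains to compare the two sets of arc lengths. Let $\Gamma$ be the shortest simple $s$--$z$ path of arcs for the lengths $\lceil X_e\rceil$, with ties broken by a fixed order. For a simple path $\gamma$, let $W_\gamma$ be the sum of $Z_e-1$ over its push arcs. Fix $\gamma$ and condition on values $(X_e)_{e\in\gamma}$ with $\sum_{e\in\gamma}\lceil X_e\rceil\le t$.

The path leaves each node at most once, so $W_\gamma$ counts only points on arcs outside $\gamma$. It is Poisson with mean at most $\lambda t$. Thus $\E[e^{W_\gamma}]\le e^{2\lambda t}$, and $W_\gamma$ exceeds $w:=2\lambda t+\ln(1/\delta)$ with probability at most $\delta$. As functions of the processes outside $\gamma$, the event $W_\gamma>w$ is increasing and the event $\Gamma=\gamma$ is decreasing. Harris's inequality (Theorem~\ref{thm:harris}) gives, under our conditioning,
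\[
  \P[\Gamma=\gamma,\ W_\gamma>w]\le\delta\,\P[\Gamma=\gamma].
\]
Integrate and sum over $\gamma$. Together with the hypothesis, this shows that with probability at least $1-2\delta$ the path $\Gamma$ has length at most $t$ in the first process and $W_\Gamma\le w$. Since $\lceil Z_e/\lambda\rceil\le1+(Z_e-1)/\lambda$, its length in the second process is then at most $t+w/\lambda$.
\end{proof}

\section{Multi-Call Rumor Spreading on Small-Set Vertex Expanders}\label{sec:upper}
In this section we prove Theorems~\ref{thm:upper} and~\ref{thm:degree}a). Let $q_0$ be a sufficiently large absolute integer constant, and set
\[
  q:=\max\{q_0,\lfloor k^{1/3}\rfloor\},\qquad \kappa:=q^2,\qquad \lambda:=q^3 .
\]
Then $\lceil\lambda/k\rceil=O(1)$ and $1+\log_qx=O(\ell_k(x))$. Unless stated otherwise, we work with the Poisson protocol of rate $\lambda$, which consists of $q$ batches of rate $\kappa$.

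Our main lemma holds in every graph without isolated nodes. We prove it in Section~\ref{sec:mainlemma}.

\begin{lemma}\label{lem:main}
Every set $S$ with $\partial S\ne\emptyset$ can be classified as \emph{stable} or \emph{leaky} so that the following holds for $I_0=S$, $x=|\partial S|$, and $b=|N[S]|$.
\begin{enumerate}[a)]
\item If $S$ is stable and $r=6(1+\lceil\log_q\min\{x,\Delta\}\rceil)$, then $|I_r|\ge|S|+0.8x$ with probability at least $1-q^{-r}$.
\item If $S$ is leaky, then $\E\big[\min\{|N[I_1]|-b,\ b\}\big]\ge x/640$. If moreover $x\ge b/3$, then $|N[I_1]|\ge qb$ with probability at least $1-q^{-1}$.
\end{enumerate}
\end{lemma}

Until Section~\ref{sec:mainlemma}, $G$ is a $(\phi,\alpha)$-expander with admissible parameters. We need three consequences of expansion. The third implies that $G$ is connected.

\begin{lemma}\label{lem:expansion}
Let $S\subseteq V$.
\begin{enumerate}[a)]
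\item If $|N[S]|\le n/2$, then $|\partial S|\ge\phi|S|$ and $|S|\le\sigma$.
\item If $|S|\le n/3$, then $|\partial S|\ge\frac13\min\{\phi,1\}\,|N[S]|$.
\item If $|S|\le n/2$, then at least $\frac\phi{1+\phi}|S|$ edges leave $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) Every set $W$ of $\alpha n$ nodes has $|N[W]|\ge(1+\phi)\alpha n>n/2$. Hence $|S|<\alpha n$, and $S$ expands. Since $\alpha\le1/2$, we can choose such a set $W$ outside $N[S]$. Then $N[W]$ is disjoint from $S$, so $|S|\le n-(1+\phi)\alpha n$.

b) If $|N[S]|\le n/2$, part a) gives $|\partial S|\ge\frac\phi{1+\phi}|N[S]|$. Otherwise $|S|\le\frac23|N[S]|$.

c) Let $S'$ be the set of nodes in $S$ with no neighbor outside $S$. Then $N[S']\subseteq S$, so part a) gives $(1+\phi)|S'|\le|S|$.
\end{proof}

We first bound the time to inform a third of the graph.

\begin{lemma}\label{lem:third}
From every source, w.h.p.\ more than $n/3$ nodes are informed within $T$ rounds, where
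\[
 T=\begin{cases}
 O\big(\ell_k(n)+\log_{1+\phi}g\cdot\ell_k(\min\{g,\Delta\})\big)&\text{if }\phi\ge1,\\
 O\big(\phi^{-1}\log n\cdot\ell_k(\Delta)\big)&\text{if }\phi<1.
 \end{cases}
\]
\end{lemma}
\begin{proof}
\textbf{Case 1: $\phi\ge1$.}
As long as the informed set $S$ has at most $n/3$ nodes, we start a new \emph{phase}. If $S$ is stable, the phase lasts for the $r$ rounds of Lemma~\ref{lem:main}a), and it succeeds if it informs at least $0.8|\partial S|$ new nodes. If $S$ is leaky, the phase lasts one round, and it succeeds if $|N[I_t]|$ grows by a factor of at least $q$. By Lemmas~\ref{lem:main} and~\ref{lem:expansion}b), a phase of length $r$ fails with probability at most $q^{-r}$, given the past.

There are at most $\log_qn$ successful leaky phases, because $|N[I_t]|$ never decreases. Let $S_1\subset\dots\subset S_J$ be the starting sets of the successful stable phases. For $i<J$ we have
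\[
  n/3\ge|S_{i+1}|\ge|S_i|+0.8|\partial S_i|\ge0.8|N[S_i]|,
\]
so $|N[S_i]|\le n/2$. Lemma~\ref{lem:expansion}a) now gives
\[
  |S_i|\le g\qquad\text{and}\qquad|S_{i+1}|\ge(1+0.8\phi)|S_i|\ge(1+\phi)^{0.8}|S_i|\qquad(i<J).
\]
Hence $J-2\le1.25\log_{1+\phi}g$. For $i\le J-2$ we also get $|\partial S_i|\le1.25|S_{i+1}|\le1.25g$, so the corresponding phase has length $O(\ell_k(\min\{g,\Delta\}))$. The last two have length $O(\ell_k(n))$. The total length of the successful phases is therefore always within the claimed bound.

Let $F_i$ and $U_i$ be the total lengths of the failed and of the successful phases among the first $i$. A phase of length $r$ multiplies $q^{(F_i-U_i)/2}$ by a factor whose conditional expectation is at most
\[
  q^{-r}q^{r/2}+q^{-r/2}\le1 .
\]
So $q^{(F_i-U_i)/2}$ is a nonnegative supermartingale starting at $1$. With probability at least $1-n^{-c}$ it never reaches $n^c$, and then $F_i\le U_i+2c\log_qn$ for all $i$. This proves Case~1.

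\medskip\noindent
\textbf{Case 2: $\phi<1$.}
Put $R=6(1+\lceil\log_q\Delta\rceil)$ and $\Psi(S)=|S|\cdot|N[S]|$. Suppose that $I_0=S$ with $|S|\le n/3$, and let $x,b$ be as in Lemma~\ref{lem:main}. If $S$ is stable, then $|S|/|I_R|\le1-0.8x/b$ with probability at least $1/2$. If $S$ is leaky, we apply $b/(b+y)\le1-\min\{y,b\}/(2b)$ to $y=|N[I_1]|-b$. Neither factor of $\Psi$ decreases, so in both cases
\[
  \E\left[\frac{\Psi(S)}{\Psi(I_R)}\right]\le1-\frac{x}{1280\,b}\le1-\frac\phi{3840},
\]
by Lemma~\ref{lem:expansion}b). Induction gives $\E[\mathbf 1\{|I_{jR}|\le n/3\}/\Psi(I_{jR})]\le(1-\phi/3840)^j$. As $\Psi\le n^2$, we obtain $\P[|I_{jR}|\le n/3]\le n^2e^{-j\phi/3840}$, and $j=O(\phi^{-1}\log n)$ suffices.
\end{proof}

The next lemma finishes the process without any lower bound on the vertex expansion of large sets.

\begin{lemma}\label{lem:finish}
Let $\delta\in(0,1)$. Suppose that from every source, more than $n/3$ nodes are informed within $T$ rounds with probability at least $1-\delta$. Put
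\[
  \eta=(3\delta)^{1/3},\qquad T'=\big\lceil3(1+\phi^{-1})\lambda^{-1}\ln(1/\delta)\big\rceil .
\]
Then for all nodes $s,z$, the rumor travels from $s$ to $z$ within $4T+T'$ rounds with probability at least $1-2\delta-(n+1)\eta$.
\end{lemma}
\begin{proof}
Let $p(u,v)=p(v,u)$ be the probability that a rumor from $u$ does not reach $v$ within $2T$ rounds. Call $u,v$ \emph{linked} if $p(u,v)\le\eta$. We claim that among any three distinct nodes $u,v,w$, two are linked.

Let $F_u,F_v,F_w$ be the informed sets in three independent runs of $T$ rounds from these sources. In a run of $2T$ rounds, the set of nodes from which $v$ can be reached during the last $T$ rounds has the distribution of $F_v$, and it is independent of the first $T$ rounds. Hence $p(u,v)=\P[F_u\cap F_v=\emptyset]$, and likewise for the other pairs. These three events are decreasing in the independent calls. By Harris's inequality,
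\[
  p(u,v)\,p(v,w)\,p(u,w)\le\P[F_u,F_v,F_w\text{ are pairwise disjoint}]\le3\delta,
\]
since one of three disjoint sets has at most $n/3$ nodes. This proves the claim.

If $s$ and $z$ are linked, we are done. Otherwise we can partition $V$ into a set $W$ of nodes linked to $s$ and a set $W'$ of nodes linked to $z$. By symmetry we may exchange $s$ and $z$, so assume $|W|\le n/2$.

Start the rumor at $s$. Except with probability $\delta+n\eta$, the set $I_{2T}$ contains $W$ and has more than $n/3$ nodes. If $|W|\le n/3$, it already meets $W'$. If $|W|>n/3$, then by Lemma~\ref{lem:expansion}c) at least $\frac\phi{1+\phi}\cdot\frac n3$ edges join $W$ to $W'$. In each round, each of them is independently closed with probability at most $e^{-\lambda/n}$. So they all stay closed for $T'$ more rounds with probability at most $\delta$. Once a node of $W'$ is informed, the rumor reaches $z$ in another $2T$ rounds except with probability $\eta$.
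\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:upper} and~\ref{thm:degree}a)]
Apply Lemmas~\ref{lem:third} and~\ref{lem:finish} with $\delta=n^{-c'}$, where $c'=c'(c)$ is large enough that $2\delta+(n+1)\eta\le n^{-c-2}$. Since $\lambda^{-1}\ln n\le\log_qn$, we have $T'=O(\ell_k(n))$ if $\phi\ge1$, and $T'=O(\phi^{-1}\log n)$ if $\phi<1$. Lemma~\ref{lem:simulation} and a union bound over $z$ now show that \pushpull{k} informs all nodes within the bounds of Lemma~\ref{lem:third}, with probability at least $1-n^{-c}$.

This proves Theorem~\ref{thm:upper}. It also proves Theorem~\ref{thm:degree}a) for $\phi<1$, because $\phi^{-1}\ln n\le\log_{1+\phi}n$. For $\phi\ge1$, single nodes expand, so $1+\phi\le\min\{n,2\Delta\}$. Therefore
\[
  \ell_k(n)=1+\log_{1+\phi}n\cdot\log_{k+1}(1+\phi)\le2\log_{1+\phi}n\cdot\ell_k(\Delta).
\]
As $g\le n+1$, Theorem~\ref{thm:degree}a) follows from Theorem~\ref{thm:upper} in this case.
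\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}\label{sec:mainlemma}
Fix $S$, and recall that $x=|\partial S|$ and $b=|N[S]|$. For $X\subseteq\partial S$ and $v\in V$, define
\[
  \omega(X):=\sum_{u\in X}\frac1{d_u},\qquad w_X(v):=\omega(X\cap N(v)).
\]
Start with $A=\partial S$ and $P=V$, and apply the following rules in a fixed order until neither applies. Removing a node from one of the two sets does not remove it from the other.
\begin{enumerate}
\item If $v\in P\setminus S$ has $w_A(v)<1/\kappa$, remove $v$ from $P$, and \emph{mark} the ordered pairs $(u,v)$ with $u\in A\cap N(v)$.
\item If $u\in A$ has fewer than $d_u/2$ neighbors in $P$, remove $u$ from $A$.
\end{enumerate}
From now on $A$ and $P$ are the final sets. They satisfy
\begin{equation}\label{eq:core}
  |N(u)\cap P|\ge d_u/2\quad(u\in A),\qquad w_A(v)\ge1/\kappa\quad(v\in P\setminus S).
\end{equation}
We call $S$ \emph{stable} if $|A|\ge0.9x$, and \emph{leaky} otherwise.

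\subsubsection{Stable sets}
By symmetry, it is enough to show that a rumor started in $A$ reaches $S$ quickly.

\begin{claim}\label{clm:step}
Suppose that a nonempty set $X\subseteq A$ is informed. With probability at least $1-e^{-q/10}$, one of the following holds three rounds later:
\begin{enumerate}[i)]
\item some node of $S$ is informed;
\item $|X|<\Delta$, and at least $q|X|$ nodes of $A$ are informed.
\end{enumerate}
\end{claim}
\begin{proof}
There are $q$ independent batches, so it suffices to obtain success probability $1/10$ at rate $\kappa$.

Every node of $X$ has a neighbor in $S$. If $\omega(X)\ge1/\kappa$, then some node of $X$ calls $S$ in the first round with probability at least $1-e^{-1}$. So assume $\omega(X)<1/\kappa$. This implies $|X|<\Delta$.

Let $Y$ be the set of nodes of $P$ that are called by $X$ in the first round. As $\kappa w_X(v)<1$, the nodes $v\in P$ join $Y$ independently with probabilities $1-e^{-\kappa w_X(v)}\ge\kappa w_X(v)/2$. By~\eqref{eq:core}, $\sum_{v\in P}w_X(v)\ge|X|/2$. So $\E[|Y|]\ge\kappa|X|/4$, and a Chernoff bound gives $|Y|\ge\kappa|X|/8$ with probability at least $1-e^{-\kappa/32}$. Condition on such a set $Y$. If it meets $S$, then i) holds, so assume it does not.

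For $u\in A$ let $f_u=|N(u)\cap Y|/d_u$. In the second round, the nodes $u\in A$ call $Y$ independently with probabilities $1-e^{-\kappa f_u}$. By~\eqref{eq:core},
\[
  \sum_{u\in A}f_u=\sum_{v\in Y}w_A(v)\ge\frac{|Y|}\kappa .
\]
Let $B=\{u\in A:\kappa f_u>1\}$. At least one of the following cases applies.

\smallskip\noindent
\textbf{Case 1: $\sum_{u\in A\setminus B}f_u\ge|Y|/(2\kappa)$.}
The expected number of nodes of $A$ that call $Y$ is at least $|Y|/4\ge\kappa|X|/32$. With probability at least $1-e^{-\kappa/256}$, there are at least $\kappa|X|/64\ge q|X|$ of them. Then ii) holds.

\smallskip\noindent
\textbf{Case 2: $\sum_{u\in B}f_u\ge|Y|/(2\kappa)$.}
Since $f_u\le|Y|/d_u$, we have $\omega(B)\ge1/(2\kappa)$. A node $u\in B$ calls $Y$ in the second round and $S$ in the third with probability at least $\frac14\min\{1,\kappa/d_u\}$. These events are independent, and their probabilities sum to at least $\frac14\min\{1,\kappa\omega(B)\}\ge1/8$. So i) holds with probability at least $1-e^{-1/8}>1/9$.

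\smallskip
For large $q_0$, the overall success probability is at least $(1-e^{-\kappa/32})/9\ge1/10$.
\end{proof}

Let $j=1+\lceil\log_q\min\{x,\Delta\}\rceil$, so that $r=6j$. Start a rumor at $u\in A$ and divide the $r$ rounds into $2j$ steps of three rounds. Apply Claim~\ref{clm:step} in each step, with $X$ the set of informed nodes of $A$.

Suppose that at least $j$ steps succeed but $S$ is not reached. Then the $j$-th successful step starts with $|X|\ge q^{j-1}\ge\min\{x,\Delta\}$. This contradicts ii), which requires $|X|<\Delta$ and $q|X|\le x$. Hence $S$ is missed only if more than $j$ steps fail. For large $q_0$, this has probability at most
\[
  4^je^{-qj/10}\le\tfrac1{10}\,q^{-6j}.
\]

By symmetry, a rumor started at $S$ misses each $u\in A$ with probability at most $q^{-r}/10$. By Markov's inequality, it misses more than $0.1x$ nodes of $A$ with probability at most $q^{-r}$. Since $|A|\ge0.9x$, this proves Lemma~\ref{lem:main}a).

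\subsubsection{Leaky sets}
Give each marked pair $(u,v)$ the weight $1/d_u$. The pairs that end at a given node $v$ have total weight less than $1/\kappa$, and no pair ends in $S$. In particular, $d_u>\kappa$ for every marked pair $(u,v)$.

If $u$ was removed from $A$, then more than half of its neighbors were removed from $P$ while $u$ was still in $A$. So the pairs that start at $u$ have total weight more than $1/2$. As $S$ is leaky, the weight of all marked pairs exceeds $x/20$. At most $x/\kappa\le x/40$ of this weight ends in $\partial S$. Call a marked pair \emph{outgoing} if it ends outside $N[S]$. The total weight $M$ of the outgoing pairs thus satisfies
\[
  x/40\le M\le x\le b .
\]

Consider one round of one batch. For each node $u$ at which an outgoing pair starts, let
\[
  y_u=\max\{\kappa/d_u,\ 1/b\}\le1,
\]
and fix an edge from $u$ to $S$. Nodes of $S$ have degree less than $b$, so this edge is open with probability at least $1-e^{-y_u}\ge y_u/2$. The fixed edges are distinct. Using extra randomness, we can therefore \emph{select} the nodes $u$ independently, with probabilities exactly $y_u/2$, so that every selected node is informed. Each selected node $u$ then \emph{keeps} each of its outgoing pairs independently with probability $\kappa/(d_uy_u)\le1$. Overall, an outgoing pair $(u,v)$ is kept with probability $\kappa/(2d_u)$.

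Let $K_u$ be the number of pairs kept by $u$, and let $K=\sum_uK_u$. Let $Z\le K$ be the number of distinct nodes at which kept pairs end. Then
\[
  |N[I_1]|\ge b+Z,\qquad \frac{\kappa x}{80}\le\mu:=\E[K]=\frac{\kappa M}2\le\frac{\kappa b}2 .
\]
For a fixed $v$, the outgoing pairs that end at $v$ are kept independently, and their probabilities have a sum $\mu_v\le1/2$. So $v$ is counted in $Z$ with probability at least $1-e^{-\mu_v}\ge\mu_v/2$.

Given that $u$ is selected, $K_u$ is binomial with mean at most $\kappa/y_u\le\kappa b$. Hence $\E[K_u^2]\le(1+\kappa b)\E[K_u]$. The $K_u$ are independent, so we have shown
\begin{equation}\label{eq:moments}
  \E[Z]\ge\mu/2,\qquad \E[Z^2]\le\E[K^2]\le\mu^2+(1+\kappa b)\mu\le2\kappa b\mu .
\end{equation}

Use $\min\{Z,L\}\ge Z-Z^2/(4L)$ with $L=2\kappa b$. By~\eqref{eq:moments},
\[
  \E[\min\{Z,b\}]\ge\frac{\E[\min\{Z,L\}]}{2\kappa}\ge\frac{\mu}{8\kappa}\ge\frac x{640}.
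\]
This is the first assertion of Lemma~\ref{lem:main}b).

Finally, let $x\ge b/3$. Then $\mu\ge\kappa b/240$, so $\mu/4\ge qb$ for large $q_0$. The Paley--Zygmund inequality and~\eqref{eq:moments} give
\[
  \P[Z\ge qb]\ge\frac{\E[Z]^2}{4\,\E[Z^2]}\ge\frac\mu{32\kappa b}\ge\frac1{7680}.
\]
All $q$ batches fail with probability at most $e^{-q/7680}\le1/q$. This completes the proof of Lemma~\ref{lem:main}.\qed

\section{On Small-Set Vertex Expanders with Slow Rumor Spreading}\label{sec:lower}
We now prove the lower bounds. The idea of slowing the rumor down with cliques that are sparsely connected to one another goes back to the single-call lower bounds~\cite{SS11,GS12}. We arrange the cliques along a tree and attach it to a much larger host graph, which provides the expansion of large sets.

Let $D\ge2$ and $p,j,m\ge1$ be integers. Take the complete $D$-ary tree of height $j$, and replace each non-leaf node by a vertical path of $p$ nodes, called a \emph{segment}. The new tree has at most $2pD^j$ nodes. Its non-leaf nodes are called \emph{inner}, and the deepest of them have depth
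\[
  h:=pj-1 .
\]
Take $m$ disjoint copies of this tree, and turn the $m$ copies of each inner node into a clique. Then identify the $mD^j$ leaves with distinct nodes of a \emph{host graph} $H$. We call the result a \emph{clique tree on $H$}, and place the source at a copy of the root. Inner nodes have degree between $m$ and $m+D$, and each host node gains at most one edge. Put
\[
  \rho:=\max\{1,\ m/(D+1)\}.
\]

\begin{lemma}\label{lem:tree}
A clique tree has the following properties.
\begin{enumerate}[a)]
\item Every set $Q$ of inner nodes satisfies $|\partial Q|\ge|Q|/(2p)$. If $p=1$, then also $|N[Q]|\ge D|Q|$.
\item The protocol \pushpull{k} needs at least $h$ rounds. It finishes within $t$ rounds with probability at most $(1+4k)^t\rho^{-h}$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) Suppose that $Q$ meets $a$ segments and contains $a'$ of them entirely. Each of the other $a-a'$ contains a node of $\partial Q$. The $a'$ full segments have $Da'$ children, which are segments or leaves. At least $(D-1)a'\ge a'$ of these are not contained in $Q$, and each of those contains a node of $\partial Q$. Hence $|\partial Q|\ge\max\{a-a',a'\}\ge a/2\ge|Q|/(2p)$. If $p=1$, then the nodes of $Q$ have $D|Q|$ distinct children.

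b) The first assertion holds because some node is at distance $h$ from the source. For the second we may assume $\rho=m/(D+1)$. Suppose that the protocol finishes within $t$ rounds, and follow the rumor until it first reaches depth $h$. We obtain a sequence $v_0,\dots,v_t$ of inner nodes that starts at the source and has two properties. Step $i$ either stays in place or crosses an edge that is open in round $i$. Moreover, at least $h$ steps cross tree edges.

An edge between inner nodes is open in a round with probability at most $2k/m$, and rounds are independent. Give weight $1$ to staying in place, weight $2k/m$ to crossing a clique edge, and weight $2k\rho/m$ to crossing a tree edge. A fixed sequence with at least $h$ tree steps is realized with probability at most $\rho^{-h}$ times the product of its weights. The steps available at any inner node have total weight at most
\[
  1+(m-1)\frac{2k}m+(D+1)\frac{2k\rho}m\le1+4k .
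\]
A union bound over all sequences completes the proof.
\end{proof}

For a nonempty class $\mathcal C$ of connected $n$-node graphs, let $\tau(\mathcal C)\ge1$ be the largest integer $t$ such that, for some graph in $\mathcal C$ and some source, \pushpull{k} needs at least $t$ rounds with probability at least $1-n^{-1/2}$.

\begin{lemma}\label{lem:class}
Suppose that $\mathcal C$ contains a graph whose degrees differ by at most a factor $C_0$. Then $\tau(\mathcal C)=\Omega(\ell_k(n))$. If $\mathcal C$ also contains a clique tree, then $\tau(\mathcal C)=\Omega(\ell_k(n)+h\cdot\ell_k(\rho))$. The hidden constants depend only on $C_0$.
\end{lemma}
\begin{proof}
Write $\tau=\tau(\mathcal C)$. By maximality, on every graph of $\mathcal C$ the protocol finishes within $\tau$ rounds with probability more than $n^{-1/2}$.

In the nearly regular graph, each node makes $k$ calls per round and receives at most $C_0k$ in expectation. Therefore $\sqrt n\le\E[|I_\tau|]\le(1+(1+C_0)k)^\tau$. Together with $\tau\ge1$, this gives the first bound.

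For the clique tree, Lemma~\ref{lem:tree}b) gives $\tau\ge h$ and $n^{-1/2}\le(1+4k)^\tau\rho^{-h}$. So $h\log_{1+4k}\rho\le\tau+\frac12\log_{1+4k}n$, which is $O(\tau)$ by the first bound.
\end{proof}

\subsection{Examples for Every Value of the Slack}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\mathcal C$ be the class of $n$-node $(\phi,\alpha)$-expanders. It contains $K_n$, so $\tau(\mathcal C)=\Omega(\ell_k(n))$. Put $D=\lceil1+\phi\rceil\le(1+\phi)^2$. If $\sigma<D^{16}$, then $\log_{1+\phi}g=O(1)$ and we are done.

Otherwise choose
\[
  p=1,\qquad j=\big\lfloor\tfrac12\log_D\sigma\big\rfloor,\qquad m=\big\lfloor\tfrac12\sqrt\sigma\big\rfloor .
\]
The $m$ trees have at most $2mD^j\le\sigma$ nodes altogether. Take a complete host graph, of the size that makes the total number of nodes $n$.

Let $|S|\le\alpha n$. If $S$ contains a host node, then $|N[S]|\ge n-\sigma=(1+\phi)\alpha n\ge(1+\phi)|S|$. If not, then $|N[S]|\ge D|S|\ge(1+\phi)|S|$ by Lemma~\ref{lem:tree}a). So this clique tree belongs to $\mathcal C$. It has
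\[
  h=j-1=\Omega(\log_{1+\phi}g),\qquad \rho\ge\frac{\sqrt\sigma}{8D}\ge\frac{\sqrt\sigma}{D^4}\ge\sigma^{1/4},
\]
and Lemma~\ref{lem:class} gives the theorem.
\end{proof}

\subsection{Examples of Bounded Degree}
Here we use a sparse host, obtained by a standard union bound.

\begin{lemma}\label{lem:host}
For every $\eps\in(0,\frac12)$ there is an integer $C_1$ with the following property. For all integers $n',\psi\ge1$, there is a graph $H_{n'}$ on $n'$ nodes, of maximum degree at most $2C_1\psi$, in which every set $S$ satisfies $|N[S]|\ge\min\{\psi|S|,(1-\eps/2)n'\}$.
\end{lemma}
\begin{proof}
Choose $C_1\psi$ independent uniform permutations of the nodes, and join each node to its images, ignoring loops and repeated edges. If the condition fails, there are nonempty sets $S\subseteq W$ with $w:=|W|\le(1-\eps/2)n'$ and $|S|\ge w/\psi$ such that all permutations map $S$ into $W$. For fixed $S$ and $W$, this has probability at most $(w/n')^{C_1w}$. There are at most $(2en'/w)^w$ pairs with $|W|=w$. So the failure probability is at most $\sum_{w\ge1}\big(2e(1-\eps/2)^{C_1-1}\big)^w$, which is less than $1$ for large $C_1$.
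\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}b)]
All constants in this proof may depend on $\eps$. We take $C$ sufficiently large, and note that $n\ge\Delta\ge C$. Let $\mathcal C$ be the class of $n$-node $(\phi,\alpha)$-expanders of maximum degree at most $\Delta$, and use Lemma~\ref{lem:host} with $\psi=\lceil2+2\phi\rceil\le n/2$. The degrees of $H_n$ lie between $\psi-1$ and $2C_1\psi\le\Delta-1$. Since $(1+\phi)\alpha\le1-\eps$, we have $H_n\in\mathcal C$. Thus $\tau(\mathcal C)=\Omega(\ell_k(n))$.

Now set
\[
  D=\lceil1+2\phi\rceil,\quad p=\max\Big\{1,\Big\lfloor\frac1{4\phi}\Big\rfloor\Big\},\quad j=\Big\lfloor\frac\eps3\log_Dn\Big\rfloor,\quad m=\lceil\Delta^{\eps/3}\rceil .
\]
If $j<2$, then $D>n^{\eps/6}$, so $\log_{1+\phi}n=O(1)$ and we are done. Assume $j\ge2$. Since $p\le n^{1-\eps}$, the trees have at most $2mpD^j\le4n^{1-\eps/3}\le\eps n/2$ nodes. Take the host $H_{n'}$, with $n'\ge(1-\eps/2)n$ chosen so that there are $n$ nodes in total. The maximum degree is at most $\max\{m+D,\,2C_1\psi+1\}\le\Delta$.

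To check expansion, split a set $S$ of at most $\alpha n$ nodes into its inner nodes $Q$ and its host nodes $R$. If $R$ dominates at least $(1-\eps/2)n'$ host nodes, then $|N[S]|\ge(1-\eps)n\ge(1+\phi)|S|$. Otherwise, Lemmas~\ref{lem:host} and~\ref{lem:tree}a) give
\[
  |N[S]|\ge|Q|+(2+2\phi)|R|\qquad\text{and}\qquad|N[S]|\ge(1+2\phi)|Q| .
\]
The average of these inequalities is $|N[S]|\ge(1+\phi)|S|$. So the clique tree belongs to $\mathcal C$.

If $\phi<1$, then $D\le3$ and $p\ge1/(8\phi)$. If $\phi\ge1$, then $D\le(1+\phi)^2$. In both cases $h=pj-1=\Omega(\log_{1+\phi}n)$, and Lemma~\ref{lem:class} gives
\begin{equation}\label{eq:lb}
  \tau(\mathcal C)=\Omega\big(\ell_k(n)+\log_{1+\phi}n\cdot\ell_k(\rho)\big).
\end{equation}
If $\phi<1$, then $\rho\ge m/4\ge\Delta^{\eps/6}$, and the theorem follows. If $\phi\ge1$, then $\Delta^{\eps/3}\le\rho(D+1)\le\rho(1+\phi)^3$. Hence
\[
  \log_{1+\phi}n\cdot\ell_k(\Delta)=O\big(\log_{1+\phi}n\cdot\ell_k(\rho)+\log_{k+1}n\big),
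\]
and the theorem again follows from~\eqref{eq:lb}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AMP} O.~Angel, A.~Mehrabian, and Y.~Peres. The string of diamonds is nearly tight for rumour spreading. arXiv:1704.00874, 2017.
\bibitem{CGLP} F.~Chierichetti, G.~Giakkoupis, S.~Lattanzi, and A.~Panconesi. Rumor spreading and conductance. \emph{Journal of the ACM} 65(4), 2018.
\bibitem{CLP} F.~Chierichetti, S.~Lattanzi, and A.~Panconesi. Almost tight bounds for rumour spreading with conductance. In \emph{STOC}, 2010.
\bibitem{CFV} E.~Cruciani, S.~Forster, and T.~de Vos. Towards constant time multi-call rumor spreading on small-set expanders. In \emph{DISC}, LIPIcs 356, article 26, 2025. arXiv:2508.18017.
\bibitem{DEP} B.~Dembin, D.~Elboim, and R.~Peled. Coalescence of geodesics and the BKS midpoint problem in planar first-passage percolation. arXiv:2204.02332, 2022.
\bibitem{Demers} A.~Demers, D.~Greene, C.~Hauser, W.~Irish, J.~Larson, S.~Shenker, H.~Sturgis, D.~Swinehart, and D.~Terry. Epidemic algorithms for replicated database maintenance. In \emph{PODC}, 1987.
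\bibitem{FG} A.~Frieze and G.~Grimmett. The shortest-path problem for graphs with random arc-lengths. \emph{Discrete Applied Mathematics} 10, 1985.
\bibitem{G14} G.~Giakkoupis. Tight bounds for rumor spreading with vertex expansion. In \emph{SODA}, 2014. arXiv:1302.6243.
\bibitem{GS12} G.~Giakkoupis and T.~Sauerwald. Rumor spreading and vertex expansion. In \emph{SODA}, 2012.
\bibitem{Harris} T.~E.~Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proceedings of the Cambridge Philosophical Society} 56, 1960.
\bibitem{KSSV} R.~Karp, C.~Schindelhauer, S.~Shenker, and B.~V\"ocking. Randomized rumor spreading. In \emph{FOCS}, 2000.
\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{SS11} T.~Sauerwald and A.~Stauffer. Rumor spreading and vertex expansion on regular graphs. In \emph{SODA}, 2011.
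\end{thebibliography}

\appendix
\section{Useful Inequalities}
The proofs rely on these standard facts.
\begin{itemize}
\item For $y\ge0$ we have $1-e^{-y}\ge\frac12\min\{1,y\}$.
\item (Chernoff.) If $X$ is a sum of independent $0/1$ variables and $\E[X]\ge\mu$, then $\P[X<\mu/2]\le e^{-\mu/8}$.
\item (Paley--Zygmund.) If $Z\ge0$ and $0<\E[Z^2]<\infty$, then $\P[Z\ge\E[Z]/2]\ge\E[Z]^2/(4\E[Z^2])$.
\item (Ville.) A nonnegative supermartingale that starts at $1$ ever reaches a value of at least $a>0$ with probability at most $1/a$.
\end{itemize}

\begin{theorem}[Harris's inequality {\cite{Harris}, \cite[Chapter 20]{LP}}]\label{thm:harris}
Consider finitely many independent $0/1$ variables, or finitely many independent Poisson processes. Call an event \emph{increasing} if it is preserved by changing zeros to ones, respectively by adding points, and \emph{decreasing} if its complement is increasing. If $E_1,\dots,E_r$ are decreasing, then $\P[\bigcap_iE_i]\ge\prod_i\P[E_i]$. If $E$ is increasing and $F$ is decreasing, then $\P[E\cap F]\le\P[E]\,\P[F]$.
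\end{theorem}

\end{document}
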